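\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\M}{\mathrm{M}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\G}{\mathscr{G}}
\newcommand{\nbc}{\mathit{nbc}}
\newcommand{\og}{\overline{\gamma}}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\BC}{BC}
\DeclareMathOperator{\IA}{IA}
\DeclareMathOperator{\IP}{IP}
\DeclareMathOperator{\EA}{EA}

\begin{document}

\title{A short proof of the nbc formula in the conormal Chow ring}
\author{Claude}
\date{Autonomous unpublished manuscript}

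\begin{abstract}
Ardila, Denham, and Huh expressed the product $\gamma^k\delta^{n-k-1}$ in the \emph{conormal Chow ring} of a matroid as a sum of explicit monomials, one for each $\nbc$ basis of internal activity $k+1$. Most of their proof is spent showing that no other monomials survive in a certain expansion of this product.

We give a short proof of their identity in which that analysis is replaced by one rank inequality. The argument uses only the defining relations of the ring and elementary matroid duality.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction.}

Fix a matroid $\M$ of rank $r+1$ on the ordered set $E=\{0,1,\ldots,n\}$, and assume that neither $\M$ nor its dual $\M^\perp$ has a loop. Ardila, Denham, and Huh proved that the $h$-vector of the broken circuit complex $\BC(\M)$ is log-concave by realizing its entries as intersection numbers of two classes $\gamma$ and $\delta$ on the \emph{conormal fan} of $\M$ \cite[Theorem 1.2]{ADH1}:
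\begin{equation}\label{eq:degree}
\deg(\gamma^k\delta^{n-k-1})=h_{r-k}(\BC(\M)) \ \ \text{for $0\le k\le r$.}
\end{equation}
They later gave this equality the following bijective form \cite[Theorem 1.1]{ADH2}, of which we give a new proof.

\begin{theorem}\label{thm:main}
Let $0\le k\le r$. The identity
\[
\gamma^k\delta^{n-k-1}=\sum_B x_{\F^+(B)|\G^+(B)}
\]
holds in the conormal Chow ring of $\M$, with $B$ ranging over the $\nbc$ bases of $\M$ that have exactly $k+1$ internally active elements.
\end{theorem}

The ring is described in Section \ref{sec:ring}, and the extended $\nbc$ biflag $\F^+(B)|\G^+(B)$ in Section \ref{sec:biflags}. Each summand is sent to $1$ by the degree map, and there are $h_{r-k}(\BC(\M))$ summands \cite{Bjorner}, so Theorem \ref{thm:main} gives \eqref{eq:degree}.

We begin, as \cite{ADH2} does, with the canonical expansion of $\delta^{n-k-1}$. The difficulty is to identify the terms that survive multiplication by $\gamma^k$. This occupies all of \cite[Section 4]{ADH2}, which works through jump sets, gaps, and the activities of independent sets and their lexicographic completions. Our observation is that one can instead count the elements that a term does \emph{not} use. Each term singles out a set $I$ of $k+1$ unused elements. If $F$ and $G$ are the largest proper flats of $\M$ and $\M^\perp$ in the term, then
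\[
F\cup I \text{ spans } \M \qquad\text{and}\qquad G\cup I \text{ spans } \M^\perp.
\]
In a surviving term $F$ has rank at most $r-k$, so $I$ is disjoint from $F$. Since $I$ is not contained in $G$, we get $F\cup G\neq E$. The shape of the term follows at once, and $I$ turns out to be the internally active set of an $\nbc$ basis. This argument is Proposition \ref{prop:upper}.

\begin{remark}
The constructions in Sections \ref{sec:biflags} and \ref{sec:lower} are due to Ardila, Denham, and Huh, and the statements there are versions of results in \cite[Sections 2.2 and 3]{ADH2}. We prove all of them, in shortened form. The device of reading an independent set of $\M^\perp$ from a term and passing to its complement also appears in \cite[Sections 4.2 and 4.3]{ADH2}, after the jump sets of the term have been analyzed. What is new here is to use it first, in the count above.

There are other routes to \eqref{eq:degree} and its relatives. The proof in \cite{ADH1} goes through the Chern--Schwartz--MacPherson cycles of L\'opez de Medrano, Rinc\'on, and Shaw \cite{LRS}, whose degrees Ashraf and Backman related to basis activities \cite{AB}. Berget, Eur, Spink, and Tseng obtained the whole Tutte polynomial from tautological classes \cite{BEST}. Ardila-Mantilla, Eur, and Penaguiao computed the beta invariant, which is the case $k=0$ of the right side of \eqref{eq:degree}, by intersecting two Bergman fans \cite{AEP}. One can also recover Theorem \ref{thm:main} from \eqref{eq:degree} together with the theorem of \cite{ADH1} that the degree map is an isomorphism. Our proof uses none of these results, and it does not use the degree map.
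\end{remark}

\subsection{Bases and activities.}

We write $\rk$ and $\cl$ for rank and closure in $\M$, and $\cl^\perp$ for closure in $\M^\perp$, which has rank $n-r$. The empty set is a flat of both matroids. For $X\subseteq E$, the sets $X_{>e}$ and $X_{\ge e}$ consist of the elements of $X$ that are $>e$ and $\ge e$, respectively.

Let $B$ be a basis of $\M$ and $B^\perp=E-B$. We denote the fundamental circuit of $e\in B^\perp$ by $C(B,e)\subseteq B\cup e$, and the fundamental cocircuit of $b\in B$ by $C^\perp(B,b)\subseteq B^\perp\cup b$. We use the following textbook facts and their duals \cite[Chapters 1 and 2]{Oxley}.
\begin{enumerate}[$\bullet$]\itemsep 5pt
\item A set is independent in $\M$ if and only if its complement spans $\M^\perp$.
\item For $X\subseteq B$ and $e\in B^\perp$, we have $e\in\cl(X)$ if and only if $C(B,e)-e\subseteq X$.
\item For $b\in B$ and $e\in B^\perp$, we have $b\in C(B,e)$ if and only if $e\in C^\perp(B,b)$.
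\end{enumerate}
The \emph{internally active}, \emph{internally passive}, and \emph{externally active} sets of $B$ are
\begin{gather*}
\IA(B)=\{b\in B \mid b=\min C^\perp(B,b)\},\qquad \IP(B)=B-\IA(B),\\
\EA(B)=\{e\in B^\perp \mid e=\min C(B,e)\}.
\end{gather*}
The \emph{internal activity} of $B$ is $|\IA(B)|$, and $B$ is an \emph{$\nbc$ basis} when $\EA(B)$ is empty.

\begin{example}\label{ex:square}
Our running example is the graphical matroid of a square with one doubled side. The parallel edges are $1$ and $2$, and the other edges are $0$, $3$, and $4$, so $n=4$ and $r=2$. The nonempty proper flats are
\[
0,\ 3,\ 4,\ 12,\ 03,\ 04,\ 34,\ 012,\ 123,\ 124 \ \ \text{in $\M$}
\qquad\text{and}\qquad
1,\ 2,\ 034 \ \ \text{in $\M^\perp$.}
\]
The $\nbc$ bases are $034$, $014$, and $013$, with internally active sets $0$, $01$, and $013$.
\end{example}

\subsection{The conormal Chow ring.}\label{sec:ring}

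The following definitions come from \cite{ADH1}. The word ``covers'' is our shorthand.
\begin{enumerate}[$\bullet$]\itemsep 5pt
\item A \emph{biflat} is a pair $F|G$, other than $E|E$, where $F$ is a nonempty flat of $\M$, $G$ is a nonempty flat of $\M^\perp$, and $F\cup G=E$. It \emph{covers} the elements of $F\cap G$.
\item Biflats are partially ordered by setting $F|G\le F'|G'$ when $F\subseteq F'$ and $G\supseteq G'$. Comparable biflats are called \emph{compatible}.
\item A \emph{biflag} $\F|\G$ is a set of pairwise compatible biflats that leaves at least one element of $E$ uncovered. Its \emph{length} is its cardinality.
\end{enumerate}
Take a variable $x_{F|G}$ for each biflat, and let $x_{\F|\G}$ be the product of the variables in a set $\F|\G$ of biflats. For $e\in E$, put
\[
\gamma_e=\sum_{e\in F\neq E}x_{F|G},\qquad
\og_e=\sum_{e\in G\neq E}x_{F|G},\qquad
\delta_e=\sum_{e\in F\cap G}x_{F|G}.
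\]

\begin{definition}
The \emph{conormal Chow ring} of $\M$ is the commutative $\mathbb{R}$-algebra generated by the variables $x_{F|G}$, subject to the relations
\begin{enumerate}[(1)]\itemsep 5pt
\item $x_{\F|\G}=0$ whenever $\F|\G$ is not a biflag, and
\item $\gamma_e=\gamma_f$ and $\og_e=\og_f$ for all $e,f\in E$.
\end{enumerate}
\end{definition}

Call a biflat \emph{mixed} if $F\neq E$ and $G\neq E$. Comparing coefficients shows that $\gamma_e+\og_e-\delta_e$ is the sum of the variables of the mixed biflats. Hence the classes $\gamma=\gamma_e$ and $\delta=\delta_e$ are both independent of $e$.

\section{Activities and $\nbc$ biflags.}

\subsection{Recognizing $\nbc$ bases by closures.}

The next lemma is the only place where we study activities in any detail. It is a form of the classical description of activities by deleting and contracting elements in decreasing order, which goes back to Tutte \cite{Tutte} and Crapo \cite{Crapo}.

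\begin{lemma}\label{lem:activity}
Let $B$ be a basis of $\M$ and let $S\subseteq B$. For $e\in E$, set
\[
V_e=\cl(S_{>e})\cup\cl^\perp(B^\perp_{>e}).
\]
Then $\{e\in E\mid e\notin V_e\}=S\cup B^\perp$ if and only if $S=\IP(B)$ and $B$ is an $\nbc$ basis.
\end{lemma}

\begin{proof}
Let $e\in B$. Since $B$ is independent, $e\notin\cl(S_{>e})$. So $e\in V_e$ if and only if $C^\perp(B,e)-e\subseteq B^\perp_{>e}$, that is, $e\in\IA(B)$. The two sets in the statement therefore agree inside $B$ if and only if $S=\IP(B)$.

Assume $S=\IP(B)$, and let $e\in B^\perp$. Now $e\notin\cl^\perp(B^\perp_{>e})$, so $e\in V_e$ if and only if $C(B,e)-e\subseteq S_{>e}$. This inclusion implies $e\in\EA(B)$. Conversely, if $e\in\EA(B)$ and $b\in C(B,e)-e$, then $e<b$ and $e\in C^\perp(B,b)$, so $b\in S_{>e}$. The two sets therefore agree inside $B^\perp$ if and only if $\EA(B)=\emptyset$.
\end{proof}

\subsection{The two biflags of an $\nbc$ basis.}\label{sec:biflags}

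Let $B$ be an $\nbc$ basis with $\IA(B)=\{c_1>\cdots>c_{k+1}\}$, and write
\[
S=\IP(B),\qquad z=\min B^\perp,\qquad T=B^\perp-z.
\]
Thus $|S|=r-k$ and $|T|=n-r-1$. Every element of $S$ is larger than some element of its fundamental cocircuit, so
\begin{equation}\label{eq:z}
z<e \ \ \text{for all $e\in S\cup T$.}
\end{equation}
Let $H=\cl^\perp(T)$, a hyperplane of $\M^\perp$. For $0\le t\le k+1$, let
\[
K_t=\cl(S\cup\{c_1,\ldots,c_t\}) \qquad\text{and}\qquad
H_t=\begin{cases}E&\text{if $K_t\cup H\neq E$,}\\ H&\text{if $K_t\cup H=E$.}\end{cases}
\]
The flat $K_t$ has rank $r-k+t$.

\begin{definition}\label{def:nbc}
The \emph{$\nbc$ biflag} $\F(B)|\G(B)$ consists of the pairs
\begin{equation}\label{eq:nbc}
F_e|G_e=\begin{cases}
\cl(S_{\ge e})\,|\,E&\text{for $e\in S$,}\\
E\,|\,\cl^\perp(T_{\ge e})&\text{for $e\in T$.}
\end{cases}
\end{equation}
The \emph{extended $\nbc$ biflag} $\F^+(B)|\G^+(B)$ consists of these pairs together with $K_1|H_1,\ldots,K_k|H_k$.
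\end{definition}

\begin{proposition}\label{prop:biflags}
The sets $\F(B)|\G(B)$ and $\F^+(B)|\G^+(B)$ are biflags of lengths $n-k-1$ and $n-1$, respectively.
\end{proposition}

\begin{proof}
By \eqref{eq:z}, the set $K_0\cup H$ is the set $V_z$ of Lemma \ref{lem:activity}, so it does not contain $z$. Since $K_{k+1}=E$, the least index $i$ with $K_i\cup H=E$ satisfies $1\le i\le k+1$. The pairs in $\F^+(B)|\G^+(B)$ are then the columns of the following table, some of whose four blocks may be empty:
\[
\begin{array}{|ccc|ccc|ccc|ccc|}
\hline
\cl(\max S)&\cdots&K_0&K_1&\cdots&K_{i-1}&K_i&\cdots&K_k&E&\cdots&E\\
E&\cdots&E&E&\cdots&E&H&\cdots&H&H&\cdots&\cl^\perp(\max T)\\
\hline
\end{array}
\]
The first $r$ flats in the top row have ranks $1,\ldots,r$ in $\M$, and the last $n-r-1$ flats in the bottom row have ranks $n-r-1,\ldots,1$ in $\M^\perp$. If the third block is present, then $H\neq\emptyset$ because $K_i\neq E=K_i\cup H$. So the columns form a chain of $n-1$ distinct biflats. Each column $F|G$ has $F\subseteq K_{i-1}$ or $G\subseteq H$, so every covered element lies in $K_{i-1}\cup H\neq E$. Removing the $k$ middle columns leaves $\F(B)|\G(B)$.
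\end{proof}

These are the biflags of \cite[Section 2.2]{ADH2}. There the index $i$ is also described as the largest one with $c_i\notin K_0\cup H$. The two descriptions agree because $E-H=C(B,z)$.

\begin{example}\label{ex:formulas}
In Example \ref{ex:square}, the basis $B=014$ has $S=4$, $z=2$, and $T=3$, so $H=034$ and $K_1=124$. Its $\nbc$ biflag is $\{4|E,\ E|034\}$, and the extension adds the mixed biflat $124|034$. The three cases of Theorem \ref{thm:main} read
\[
\delta^3=x_{4|E}\,x_{34|E}\,x_{E|2},\qquad
\gamma\delta^2=x_{4|E}\,x_{124|034}\,x_{E|034},\qquad
\gamma^2\delta=x_{3|E}\,x_{123|034}\,x_{E|034}.
\]
\end{example}

\section{Lower bound: the $\nbc$ terms of $\gamma^k\delta^{n-k-1}$.}\label{sec:lower}

In this section we expand $\delta^{n-k-1}$, locate one term for each $\nbc$ basis of internal activity $k+1$, and multiply that term by $\gamma^k$.

\subsection{Powers of $\delta$ are sums over greedy sequences.}

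\begin{definition}
A sequence of biflats is \emph{greedy} if its members form a biflag and each member covers the largest element of $E$ that its predecessors leave uncovered. That element is the \emph{label} of the member. The largest element left uncovered by the whole sequence is its \emph{terminal element}.
\end{definition}

The members of a greedy sequence are distinct, their labels strictly decrease, and the terminal element $z$ is smaller than every label. We write $L$ for the set of labels and $F_e|G_e$ for the member with label $e$, so that $e\in F_e\cap G_e$. If we put
\[
U_e=\bigcup_{f\in L_{>e}}(F_f\cap G_f)\ \ \text{for $e\in E$,}
\]
then the rule defining the labels and the terminal element is
\begin{equation}\label{eq:greedy}
e=\max(E-U_e)\ \ \text{for all $e\in L\cup z$.}
\end{equation}

\begin{lemma}[Canonical expansion]\label{lem:expansion}
For $m\ge0$, the class $\delta^m$ is the sum of the monomials $\prod_{e\in L}x_{F_e|G_e}$ over all greedy sequences of length $m$.
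\end{lemma}

\begin{proof}
For $m=0$ there is only the empty sequence. Multiply the monomial of a greedy sequence by $\delta=\delta_z$, where $z$ is its terminal element. We obtain one term for each way of appending a biflat that covers $z$. If the result is a biflag, the longer sequence is greedy, and otherwise the term is zero. Every greedy sequence of length $m+1$ arises in this way from its first $m$ members, so the lemma follows by induction.
\end{proof}

\begin{proposition}\label{prop:lower}
Let $B$ be an $\nbc$ basis. The biflats \eqref{eq:nbc}, listed in decreasing order of $e$, form a greedy sequence. Different bases give different sequences.
\end{proposition}

\begin{proof}
These biflats form a biflag by Proposition \ref{prop:biflags}, and $F_e|G_e$ covers $e$. We check \eqref{eq:greedy} for $L=S\cup T$ and $z=\min B^\perp$, keeping \eqref{eq:z} in mind. Let $e\in L\cup z=S\cup B^\perp$. Then $U_e=V_e$, and $e\notin V_e$ by Lemma \ref{lem:activity}. Let $f>e$. If $f\in S\cup B^\perp$, then $f\in V_e$ by definition. If not, then $f\in V_f\subseteq V_e$ by Lemma \ref{lem:activity}. This proves \eqref{eq:greedy}.

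The sequence determines $B$, since $B^\perp$ consists of the terminal element and the labels $e$ with $F_e=E$.
\end{proof}

We call this the \emph{$\nbc$ sequence} of $B$.

\subsection{Powers of $\gamma$ extend the $\nbc$ biflags.}

The following lemma is the analogue of a familiar property of the class $\alpha$ in the Chow ring of a matroid \cite[Section 5]{AHK}.

\begin{lemma}\label{lem:gamma}
If $F|G$ is a biflat with $F\neq E$ and $\rk F>r-j$, then $x_{F|G}\,\gamma^j=0$.
\end{lemma}

\begin{proof}
Choose $a_1,\ldots,a_j\in E$ so that $F\cup\{a_1,\ldots,a_j\}$ spans $\M$, and expand $x_{F|G}\,\gamma_{a_1}\cdots\gamma_{a_j}$. In a nonzero term, the flats of $\M$ would be proper and nested. The largest of them would contain $F\cup\{a_1,\ldots,a_j\}$, which is impossible.
\end{proof}

\begin{proposition}\label{prop:extend}
If $B$ is an $\nbc$ basis of internal activity $k+1$, then
\[
x_{\F(B)|\G(B)}\,\gamma^k=x_{\F^+(B)|\G^+(B)}.
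\]
\end{proposition}

\begin{proof}
Put $\mu_t=x_{\F(B)|\G(B)}\,x_{K_1|H_1}\cdots x_{K_t|H_t}$. It is enough to prove that
\[
\mu_{t-1}\,\gamma_{c_t}\,\gamma^{k-t}=\mu_t\,\gamma^{k-t}\ \ \text{for $1\le t\le k$.}
\]
The variable $x_{K_t|H_t}$ is a summand of $\gamma_{c_t}$. Let $x_{F|G}$ be any summand with $\mu_{t-1}\,x_{F|G}\,\gamma^{k-t}\neq0$. We show that $F|G=K_t|H_t$.

The flat $K_{t-1}$ is empty or occurs in $\mu_{t-1}$, so it is comparable with $F$. As $c_t\in F-K_{t-1}$, we get $F\supseteq K_t$. Lemma \ref{lem:gamma} gives $\rk F\le r-k+t$, so $F=K_t$.

Either $H$ is empty or $x_{E|H}$ is a factor of $\mu_{t-1}$. Since $F\neq E$, in both cases $G\supseteq H$, so $G$ is $H$ or $E$. If $K_t\cup H\neq E$, then $K_t|H$ is not a biflat, so $G=E$. If $K_t\cup H=E$, then $H\neq\emptyset$, and the biflats $K_t|E$ and $E|H$ together cover $E$, so $G=H$. Thus $G=H_t$.
\end{proof}

\section{Upper bound: there are no other terms.}

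By Lemma \ref{lem:gamma}, multiplication by $\gamma^k$ kills every term of $\delta^{n-k-1}$ that involves a proper flat of $\M$ of rank greater than $r-k$. We now identify the remaining terms.

\begin{proposition}\label{prop:upper}
Let $0\le k\le r$. Consider a greedy sequence of length $n-k-1$ in which every flat $F_e\neq E$ has rank at most $r-k$. Then it is the $\nbc$ sequence of an $\nbc$ basis of internal activity $k+1$.
\end{proposition}

\begin{proof}
Let $L$ be the set of labels and $z$ the terminal element, and set
\[
S=\{e\in L\mid G_e=E\},\qquad T=\{e\in L\mid F_e=E\},\qquad I=E-L-z.
\]
The sets $S$ and $T$ are disjoint, and $|I|=k+1$. Let $F$ be the largest of the flats $F_e\neq E$, and let $G$ be the largest of the flats $G_e\neq E$, taking the empty flat when there is none. Since $e\in F_e\cap G_e$, we have
\[
L-T\subseteq F\qquad\text{and}\qquad L-S\subseteq G.
\]

\smallskip\noindent
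(1) \emph{The set $S\cup z$ is independent in $\M$, and $T\cup z$ is independent in $\M^\perp$.}

For $e\in S$, the biflat $F_e|E$ covers all of $F_e$. So by \eqref{eq:greedy}, the flat $F_e$ contains $e$ but no smaller element of $S\cup z$. These flats are nested, so they grow strictly as $e$ decreases through $S$, and
\[
F_e\cap(S\cup z)=S_{\ge e}.
\]
Hence no element of $S\cup z$ lies in the closure of the larger ones, and $S\cup z$ is independent. Dually, the flats $G_e$ grow strictly as $e$ decreases through $T$, they satisfy $G_e\cap(T\cup z)=T_{\ge e}$, and $T\cup z$ is independent in $\M^\perp$.

\smallskip\noindent
(2) \emph{No biflat of the sequence is mixed, that is, $L=S\sqcup T$.}

Taking complements in (1), we see that
\[
E-T-z\subseteq F\cup I \ \text{ spans $\M$}\qquad\text{and}\qquad E-S-z\subseteq G\cup I \ \text{ spans $\M^\perp$.}
\]
The first statement gives
\[
r+1\le\rk F+|I-F|\le(r-k)+(k+1)=r+1,
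\]
so $I$ is disjoint from $F$. The second gives $I\not\subseteq G$, because $G$ is a proper flat of $\M^\perp$. Therefore $F\cup G\neq E$. A mixed biflat $F_e|G_e$ would give $E=F_e\cup G_e\subseteq F\cup G$, so there is none.

\smallskip\noindent
(3) \emph{The set $B=S\sqcup I$ is a basis, and the biflats are given by \eqref{eq:nbc}.}

By (2), the set $B$ equals $E-T-z$, which spans $\M$. Also $|S|\le r-k$, because $S$ is an independent subset of $F$. So $B$ is a basis, with
\[
|S|=r-k,\qquad B^\perp=T\cup z,\qquad z=\min B^\perp,\qquad |T|=n-r-1.
\]
The flats $F_e$ for $e\in S$ form a strict chain of $r-k$ nonempty flats of rank at most $r-k$. Thus $F_e$ has rank $|S_{\ge e}|$. It contains the independent set $S_{\ge e}$, so $F_e=\cl(S_{\ge e})$. Likewise, the flats $G_e$ for $e\in T$ form a strict chain of $n-r-1$ nonempty proper flats of $\M^\perp$, so $G_e=\cl^\perp(T_{\ge e})$.

\smallskip\noindent
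(4) \emph{The basis $B$ is $\nbc$, and $\IA(B)=I$.}

We apply Lemma \ref{lem:activity} to $S\subseteq B$. By (3), we have $V_e=U_e$ for all $e\ge z$. So \eqref{eq:greedy} gives $e\notin V_e$ for every $e$ in $L\cup z=S\cup B^\perp$. It remains to see that $f\in V_f$ for $f\in I$. If $f<z$, then $V_f\supseteq\cl^\perp(B^\perp)=E$. If $f>z$, let $e$ be the largest element of $L\cup z$ below $f$. Then \eqref{eq:greedy} gives $f\in U_e=U_f=V_f$. The lemma now shows that $B$ is $\nbc$ and $S=\IP(B)$. By (3), our sequence is the $\nbc$ sequence of $B$.
\end{proof}

\begin{example}
Take $k=1$ in Example \ref{ex:square}, so that proper flats of rank $2$ are excluded. The first biflat must cover $4$, so it is $4|E$ or $E|034$. The second choice has no greedy continuation, since any compatible biflat that covers $2$ also covers $1$. The first choice must be followed by a biflat covering $3$, and only $E|034$ is allowed. The resulting sequence has $S=4$, $T=3$, $z=2$, and $I=01$. It is the $\nbc$ sequence of the basis $014$ from Example \ref{ex:formulas}.
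\end{example}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Expand $\delta^{n-k-1}$ by Lemma \ref{lem:expansion} and multiply by $\gamma^k$. By Lemma \ref{lem:gamma} and Proposition \ref{prop:upper}, only the $\nbc$ sequences of bases of internal activity $k+1$ can contribute. By Proposition \ref{prop:lower}, each such basis $B$ accounts for exactly one term of the expansion. Hence
\[
\gamma^k\delta^{n-k-1}=\sum_B x_{\F(B)|\G(B)}\,\gamma^k=\sum_B x_{\F^+(B)|\G^+(B)},
\]
where the last equality is Proposition \ref{prop:extend}.
\end{proof}

\end{document}
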